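\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sg}{\operatorname{sign}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\z}{{\bf z}}
\newcommand{\y}{{\bf y}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\h}{{\mathcal H}^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\intT}{\int_0^T\!\!\int_\Omega}
\newcommand{\intt}{\int_0^t\!\!\int_\Omega}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Total Variation Flow: vector field and maximal regularity]
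{The Total Variation Flow with $L^1$-data: identification of the vector field and maximal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for
\[
u'-\Div(Du/|Du|)=f\qquad\text{in }(0,T)\times\Omega\,,
\]
with summable source and initial datum. We prove that the entropy solution is the only distributional solution satisfying an energy inequality for its truncations. Its vector field $\z$ represents $DT_k(u)/|DT_k(u)|$ at almost every time, and its time derivative exists in measure and obeys a weak type $(1,1)$ bound.

We also prove maximal $L^r$-regularity for every $1<r<\infty$, with the exact class of initial data, and show that data in $L\log L$ produce strong solutions. The condition $L\log L$ on the source is optimal. The $L^r$-estimate holds for the gradient flow of any non-negative convex functional, vanishing at zero, whose resolvents are $L^1$-contractions.
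\end{abstract}

\maketitle

\section{Introduction}

The purpose of this work is to strengthen the existence and uniqueness theorem of Latorre and Segura de Le\'on \cite{LS2} for the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u'-\Delta_1 u=f & \text{ in }Q=(0,T)\times\Omega\,,\\
u=0&\text{ on } (0,T)\times\partial\Omega\,,\\
u(0)=u_0&\text{ in }\Omega\,.
\end{array}\right.
\end{equation}
Throughout, $\Omega\subset\R^N$, $N\ge2$, is a bounded Lipschitz open set, $T>0$ is arbitrary, $\Delta_1u=\Div(Du/|Du|)$, $f\in L^1(Q)$ and $u_0\in L^1(\Omega)$.

Since \cite{ABCM}, the equation is read as $u'=\Div\z+f$, where $\|\z\|_\infty\le1$ and the field is tied to the solution by
\begin{equation}\label{ident}
(\z(t),DT_k(u(t)))=|DT_k(u(t))|\qquad\text{for almost all $t$ and all $k>0$}\,.
\end{equation}
The left hand side is Anzellotti's pairing \cite{An}, whose definition requires $\Div\z(t)$, and hence $u'(t)$, to be a function or at least a measure. Two classical tools provide this. One is the maximal $L^2$-regularity of Brezis \cite{Br} (see also \cite{AH}), which needs $f\in L^2(Q)$. The other is the regularizing effect of homogeneous operators, which needs $f$ to have bounded variation in time (see \cite{HM,Ha}).

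Neither tool covers sources in $L^1(0,T;L^2(\Omega))$, treated in \cite{LS1}, or in $L^1(Q)$. For the latter, \cite[Theorems 5.4 and 6.1]{LS2} give a unique entropy solution, defined by inequalities against all bounded regular test functions that carry a vector field of their own. In both papers \eqref{ident} is reached only after averaging in time, and it is left open in \cite[Remark 5.5]{LS2}. The time derivative is obtained there as an element of a dual space.

Under the same hypotheses as in \cite{LS2} we prove three further properties. First, uniqueness holds among all distributional solutions that satisfy one scalar energy inequality for each truncation level (Theorem \ref{T-uniq}). Second, the spatial mollifications of $\z$ satisfy $\z_{\e_j}(t)\cdot DT_k(u(t))\to|DT_k(u(t))|$ in total variation, for almost all $t$ and all $k$, along a fixed sequence $\e_j\to0$ (Theorem \ref{T-ident}). This is \eqref{ident}, with no average in time, for the pairing defined by mollification. Third, the difference quotients of $u$ in time converge in measure to a function $\dot u$ with
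\[
\lambda\,|\{|\dot u|>\lambda\}|\le2\big(\|u_0\|_{L^1(\Omega)}+\|f\|_{L^1(Q)}\big)
\]
(Theorem \ref{T-weak}).

We then determine when the entropy solution is a strong one. For every $1<r<\infty$ and $u_0=0$ we show that
\begin{equation}\label{MR}
\|u'\|_{L^r(Q)}+\|\Div\z\|_{L^r(Q)}\le C_r\|f\|_{L^r(Q)}\,,
\end{equation}
and we characterize the initial data in $L^r(\Omega)$ for which this regularity holds (Theorem \ref{T-max}). Moreover, \eqref{ident} is true in Anzellotti's original sense when the data belong to $L\log L$ (Theorem \ref{T-strong}). It is also true when $u_0\in L^r(\Omega)$ and $f\in L^1(0,T;L^r(\Omega))$ for some $r>1$ (Theorem \ref{T-weak}), which includes the settings of \cite{LS1} and of \cite[Theorem 8.1]{LS2}. Below $L\log L$, it may happen that $\Div\z(t)$ fails to be a measure for almost every $t$ (Theorem \ref{T-ex}). So Anzellotti's definition is unavailable for general $L^1$-data.

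Estimate \eqref{MR} comes from an abstract result, Theorem \ref{T-abs}, which also applies to the $p$--Laplacian. For linear operators it is due to Lamberton \cite{La} (see \cite{EGH} for recent quantitative versions). For nonlinear subdifferentials we are only aware of the case $r=2$. Our starting point is the use of an obstacle problem of Brezis--Strauss type \cite{BS} in place of the Calder\'on--Zygmund decomposition. This idea is due to Ouyang, Spector and Stockdale \cite{OSS}, for Riesz transforms, and was developed for nonlocal linear operators in \cite{BHV}. Since neither superposition nor duality is at our disposal, we use the obstacle problem to build two families of Lyapunov functionals, one for $r<2$ and one for $r>2$.

The paper is organized as follows. Sections 2 and 3 fix the notation and recall the known results we need. Section 4 contains the abstract estimate. Existence and uniqueness are treated in Section 5, and the vector field in Section 6. Section 7 deals with strong solutions, Section 8 with the time derivative for sources that are only summable in time, and Section 9 with optimality.

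\section{Preliminaries}

Here we fix the notation and record an elementary monotonicity inequality.

\subsection*{Notation}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\Omega)$. Functions and fields are extended by zero outside $\Omega$. For $k>0$,
\[
T_k(s)=\max\{-k,\min\{s,k\}\}\,,\qquad G_k(s)=s-T_k(s)\,,\qquad J_k(s)=\int_0^sT_k(\sigma)\,d\sigma\,.
\]
For $h>0$ and $0<t<T-h$ we set
\[
\delta_hv(t)=\frac{v(t+h)-v(t)}h\,,\qquad v^h(t)=\frac1h\int_t^{t+h}v(s)\,ds\,,
\]
and both are taken to be zero for $t\ge T-h$. Lebesgue measure is often omitted from integrals.

\subsection*{Functions of Bounded Variation}

Let
\[
\Phi(v)=\int_\Omega|Dv|+\int_{\partial\Omega}|v|\,d\h\quad\text{if }v\in BV(\Omega)\,,
\]
and $\Phi=+\infty$ elsewhere in $L^1(\Omega)$. This is the total variation in $\R^N$ of the zero extension. It is a complete norm on $BV(\Omega)$ and is lower semicontinuous in $L^1(\Omega)$. By the coarea formula, $|Dv|=|DT_k(v)|+|DG_k(v)|$.

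As $\Omega$ is Lipschitz, each $v\in BV(\Omega)\cap L^\infty(\Omega)$ has a \emph{strict approximation}: a uniformly bounded sequence of Lipschitz functions $v_j$, compactly supported in $\Omega$, such that $v_j\to v$ a.e.\ and $\int_\Omega|\nabla v_j|\to\Phi(v)$ (see \cite{Sc}, and truncate).

If $v\in BV(\R^N)$, its radial mollifications have a finite limit at $\h$-almost every point, and $|Dv|$ vanishes on $\h$-null sets \cite[Lemma 3.76, Theorem 3.78, Corollary 3.80]{AFP}.

\subsection*{Anzellotti's Theory}

Let $\|\z\|_\infty\le1$, $\Div\z\in L^1(\Omega)$ and $v\in BV(\Omega)\cap L^\infty(\Omega)$. By \cite{An}, the formula
\[
\int_\Omega\zeta\,(\z,Dv)=-\int_\Omega\zeta v\Div\z-\int_\Omega v\,\z\cdot\nabla\zeta\,,\qquad\zeta\in C_0^\infty(\Omega)\,,
\]
defines a measure with $|(\z,Dv)|\le|Dv|$. The normal trace satisfies $|[\z,\nu]|\le1$, and Green's formula gives
\begin{equation}\label{defect}
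\begin{split}
\RR(\z,v)&:=\Phi(v)+\int_\Omega v\Div\z\\
&=\int_\Omega\big(|Dv|-(\z,Dv)\big)+\int_{\partial\Omega}\big(|v|+v[\z,\nu]\big)\,d\h\ge0\,.
\end{split}
\end{equation}
Thus $\RR(\z,v)=0$ if and only if $(\z,Dv)=|Dv|$ and $[\z,\nu]\in\sg(-v)$. Since $\RR(\z,v)=\RR(\z,T_k(v))+\RR(\z,G_k(v))$, this property passes to truncations.

For vectors $p_i,y_i\in\R^N$ with $|y_i|\le1$, put $e_i=|p_i|-y_i\cdot p_i\ge0$. Then
\begin{equation}\label{alg}
(y_1-y_2)\cdot(p_1-p_2)\ge\big(|p_1|-y_2\cdot p_1\big)-e_1-e_2\ge-e_1-e_2\,.
\end{equation}

\begin{Lemma}\label{L-mon}
If $(\z_1,v_1)$ and $(\z_2,v_2)$ are as above and $k>0$, then
\[
\int_\Omega T_k(v_1-v_2)\Div(\z_1-\z_2)\le\RR(\z_1,v_1)+\RR(\z_2,v_2)\,.
\]
\end{Lemma}

\begin{proof}
For compactly supported Lipschitz functions, integrate by parts and use \eqref{alg}. Both sides pass to the limit along strict approximations.
\end{proof}

\section{Regular data framework}

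This section lists the known results on which the proofs rest.

Let $\Psi\colon L^2(\Omega)\to[0,+\infty]$ be convex and lower semicontinuous, with $\Psi(0)=0$. Let $f\in L^2(Q)$, and let $u_0$ be in the closure of the domain of $\Psi$. By \cite[Th\'eor\`eme 3.6]{Br}, there is a unique $u\in C([0,T];L^2(\Omega))$ that belongs to $H^1(\tau,T;L^2(\Omega))$ for all $\tau>0$ and satisfies
\begin{equation}\label{GF}
u(0)=u_0\,,\qquad w(t):=f(t)-u'(t)\in\partial\Psi(u(t))\quad\text{for almost all }t\,.
\end{equation}
Moreover, $\Psi(u)$ is absolutely continuous on $[\tau,T]$. If $\Psi(u_0)<\infty$, one may take $\tau=0$ in both assertions.

The subdifferential of $\Phi$ in $L^2(\Omega)$ is completely accretive (see \cite{ABCM,ACM}, and \cite{BC} for the general theory). In particular, $\Psi=\Phi$ satisfies
\begin{equation}\label{H}
\|v_1-v_2\|_1\le\|v_1-v_2+\mu(w_1-w_2)\|_1\quad\text{for all }\mu>0\,,\ w_i\in\partial\Psi(v_i)\,.
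\end{equation}
The solution map of \eqref{GF} for $\Psi=\Phi$ therefore extends continuously to a map from $L^1(\Omega)\times L^1(Q)$ into $C([0,T];L^1(\Omega))$. By \cite[Theorems 5.4 and 6.1]{LS2} and the construction given there, the value of this extension at $(u_0,f)$ is the unique \emph{entropy solution} of \eqref{P}. We use only this description of it.

Complete accretivity also gives B\'enilan's integral inequality in each $L^p(\Omega)$, $1\le p<\infty$ (see \cite{BC} and \cite[Appendix A]{ACM}). Namely, entropy solutions $u,v$ with data $(u_0,f)$, $(v_0,g)$ in $L^p(\Omega)\times L^1(0,T;L^p(\Omega))$ belong to $C([0,T];L^p(\Omega))$, and
\begin{equation}\label{Ben}
\|u(t)-v(t)\|_p\le\|u_0-v_0\|_p+\int_0^t[u-v,f-g]_p\,ds\,.
\end{equation}
Here $[a,b]_p=\lim_{\mu\downarrow0}\mu^{-1}(\|a+\mu b\|_p-\|a\|_p)$ is subadditive in $b$ and at most $\|b\|_p$. Taking $v=0$ and $p\to\infty$, we get
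\begin{equation}\label{sup}
\|u\|_{L^\infty(Q)}\le\|u_0\|_\infty+T\|f\|_{L^\infty(Q)}\,.
\end{equation}

Finally, choose $u_n^0\in C_0^\infty(\Omega)$ and $f_n\in L^\infty(Q)$ converging in $L^1$ to $u_0$ and $f$. We call the corresponding solutions $u_n$ the \emph{approximate solutions}. They are bounded, belong to $H^1(0,T;L^2(\Omega))$, and converge to the entropy solution in $C([0,T];L^1(\Omega))$. By \cite[Proposition 3.4]{LS2}, there are fields $\z_n\in L^\infty(Q;\R^N)$ with $\|\z_n\|_\infty\le1$ and
\begin{equation}\label{approx}
u_n'(t)=\Div\z_n(t)+f_n(t)\,,\qquad\RR(\z_n(t),u_n(t))=0\qquad\text{for almost all }t\,.
\end{equation}

\section{An auxiliary result}

In this section $\Psi$ is any functional as in Section 3 that satisfies \eqref{H}. For $\lambda>0$ and $a\in L^1(\Omega)$, define
\[
\Psi_\lambda(a)=\inf\big\{\Psi(b)+\lambda\|a-b\|_1\ :\ b\in L^2(\Omega)\big\}\,.
\]
This functional is convex and $\lambda$-Lipschitz in $L^1(\Omega)$, and $0\le\Psi_\lambda\le\Psi$. For $\Psi=\Phi$ it is the value of the $L^1$--TV problem studied in \cite{CE}. We first show that $\Psi_\lambda$ has a subgradient which behaves like a truncation of a given subgradient of $\Psi$.

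\begin{Lemma}\label{L-key}
Let $w\in\partial\Psi(a)$ and $\lambda>0$. There exists $q\in\partial\Psi_\lambda(a)$ such that $|q|\le\lambda$ and
\begin{equation}\label{key}
\|q\|_2^2\le\langle q,w\rangle\,,\qquad\tfrac12\|T_\lambda(w)\|_2^2\le\langle q,w\rangle\,,\qquad\|w-q\|_1\le2\|G_\lambda(w)\|_1\,.
\end{equation}
\end{Lemma}

\begin{proof}
For $\delta>0$, let $v$ be the minimizer in $L^2(\Omega)$ of the coercive convex functional
\[
v\longmapsto\Psi(v)+\frac\delta2\|a-v\|_2^2+\delta\int_\Omega J_\lambda\Big(w+\frac{a-v}\delta\Big)\,.
\]
Put $y=w+(a-v)/\delta$ and $q_\delta=T_\lambda(y)$. The Euler equation reads
\begin{equation}\label{EL}
q_\delta+\delta(a-v)\in\partial\Psi(v)\,.
\end{equation}
By \eqref{H} with $\mu=\delta/(1+\delta^2)$,
\[
(1+\delta^2)\|a-v\|_1\le\|a-v+\delta(w-q_\delta)\|_1\,,
\]
and so $\|y-w\|_1\le\|y-q_\delta\|_1$. Let $E=\{|y|>\lambda\}$. If $s$ is measurable, $|s|\le1$, and $s=q_\delta/\lambda$ on $E$, then
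\[
\int_\Omega s(y-q_\delta)=\|y-q_\delta\|_1\ge\int_\Omega s(y-w)\,,
\]
that is,
\begin{equation}\label{kato}
\int_\Omega s\,(w-q_\delta)\ge0\,.
\end{equation}

Choose first $\lambda s=q_\delta-(\lambda-|q_\delta|)\sg(w-q_\delta)$. Then \eqref{kato} becomes
\[
\langle q_\delta,w\rangle\ge\int_\Omega\Big(q_\delta^2+(\lambda-|q_\delta|)\,|w-q_\delta|\Big)\,.
\]
The integrand is at least $q_\delta^2+\big((|T_\lambda(w)|-|q_\delta|)^+\big)^2$, which dominates both $q_\delta^2$ and $\frac12T_\lambda(w)^2$. So $q_\delta$ satisfies the first two inequalities in \eqref{key}.

Next choose $s=-\sg(w-q_\delta)$ outside $E$. The function $g=s(w-q_\delta)$ satisfies $|g|=|w-q_\delta|$ and $g^+\le|G_\lambda(w)|$. By \eqref{kato}, $\|g\|_1\le2\|g^+\|_1$, which is the third inequality.

Conditions \eqref{key} and $|q|\le\lambda$ define a bounded closed convex subset of $L^2(\Omega)$. Hence they hold for a weak limit $q$ of $q_\delta$ along some sequence $\delta\to0$. It remains to see that $q\in\partial\Psi_\lambda(a)$. Let $b,c\in L^2(\Omega)$. From \eqref{EL} and $|q_\delta|\le\lambda$,
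\[
\Psi(b)+\lambda\|c-b\|_1\ge\Psi(v)+\langle q_\delta,a-v\rangle+\langle q_\delta,c-a\rangle+\delta\langle a-v,b-v\rangle\,.
\]
Now $\langle a-v,b-v\rangle\ge-\frac14\|b-a\|_2^2$, and pointwise $q_\delta(y-w)\ge\lambda|y-w|-\lambda^2-2\lambda|w|$. Since $a-v=\delta(y-w)$ and $\Psi(v)+\lambda\|a-v\|_1\ge\Psi_\lambda(a)$, we obtain
\[
\Psi(b)+\lambda\|c-b\|_1\ge\Psi_\lambda(a)+\langle q_\delta,c-a\rangle-\delta\Big(\lambda^2|\Omega|+2\lambda\|w\|_1+\tfrac14\|b-a\|_2^2\Big).
\]
Let $\delta\to0$ and then take the infimum over $b$.
\end{proof}

\begin{Proposition}\label{P-lyap}
Let $u$ and $w$ be as in \eqref{GF}, and let $\lambda,\kappa>0$ and $t\in[0,T]$. Then
\begin{equation}\label{low}
\Psi_\lambda(u(t))+\frac14\intt T_\lambda(w)^2\le\Psi_\lambda(u_0)+\intt J_\lambda(f)\,.
\end{equation}
If $\Psi(u_0)<\infty$, the functional $E_\lambda=\Psi-\Psi_\lambda\ge0$ satisfies
\begin{equation}\label{high}
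2E_\lambda(u(t))+\intt G_\lambda(w)^2\le2E_\lambda(u_0)+\intt G_\kappa(f)^2+4\kappa\intt|G_\lambda(w)|\,.
\end{equation}
\end{Proposition}

\begin{proof}
At almost every time, \eqref{GF} holds and $u$, $\Psi(u)$, $\Psi_\lambda(u)$ are differentiable. Fix such a time and take $q$ from Lemma \ref{L-key}. The subgradient inequalities, used with positive and negative time increments, give $\Psi(u)'=\langle w,u'\rangle$ and $\Psi_\lambda(u)'=\langle q,u'\rangle$.

Since $|q|\le\lambda$, we have $qf\le\frac12q^2+J_\lambda(f)$. By \eqref{key},
\[
\Psi_\lambda(u)'=\langle q,f-w\rangle\le\int_\Omega J_\lambda(f)-\frac12\langle q,w\rangle\le\int_\Omega J_\lambda(f)-\frac14\|T_\lambda(w)\|_2^2\,.
\]
Next use $\langle w-q,q\rangle\ge0$, the splitting $f=T_\kappa(f)+G_\kappa(f)$, and $|w-q|\ge|G_\lambda(w)|$:
\begin{align*}
E_\lambda(u)'=\langle w-q,f-w\rangle&\le\langle w-q,f\rangle-\|w-q\|_2^2\\
&\le\kappa\|w-q\|_1+\tfrac12\|G_\kappa(f)\|_2^2-\tfrac12\|w-q\|_2^2\\
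&\le2\kappa\|G_\lambda(w)\|_1+\tfrac12\|G_\kappa(f)\|_2^2-\tfrac12\|G_\lambda(w)\|_2^2\,.
\end{align*}
The resulting inequalities do not contain $q$, so no measurable selection is needed to integrate them. For \eqref{low}, integrate from $\tau$ and let $\tau\to0$, using the continuity of $\Psi_\lambda$.
\end{proof}

The size of the initial datum is measured by
\begin{equation}\label{Nr}
\NN_r(a)=\begin{cases}
\displaystyle\int_0^\infty\lambda^{r-3}\,\Psi_\lambda(a)\,d\lambda&\text{if }1<r<2\,,\\[2mm]
\Psi(a)&\text{if }r=2\,,\\[1mm]
\displaystyle\int_0^\infty\lambda^{r-3}\big(\Psi(a)-\Psi_\lambda(a)\big)\,d\lambda&\text{if }2<r<\infty\,.
\end{cases}
\end{equation}

\begin{Theorem}\label{T-abs}
Let $1<r<\infty$. There is a constant $C_r$, depending only on $r$, such that every solution of \eqref{GF} satisfies
\begin{equation}\label{abs}
\sup_{0\le t\le T}\NN_r(u(t))+\int_Q|w|^r\le C_r\Big(\NN_r(u_0)+\int_Q|f|^r\Big)\,.
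\end{equation}
\end{Theorem}

\begin{proof}
We may assume that the right hand side is finite. For $r=2$, integrate $\Psi(u)'=\langle w,f-w\rangle\le\frac12\|f\|_2^2-\frac12\|w\|_2^2$.

For $r<2$, integrate \eqref{low} against $\lambda^{r-3}d\lambda$ and use
\[
\int_0^\infty\lambda^{r-3}T_\lambda(s)^2d\lambda=\frac{2|s|^r}{r(2-r)}\,,\qquad\int_0^\infty\lambda^{r-3}J_\lambda(s)\,d\lambda=\frac{|s|^r}{r(r-1)(2-r)}\,.
\]

For $r>2$, fix $t$ and put $g(\lambda)=\intt G_\lambda(w)^2$. As $w\in L^2(Q)$, this function is bounded and $g'(\lambda)=-2\intt|G_\lambda(w)|$. Take $\kappa=\eta\lambda$ in \eqref{high}, with $\eta=\frac1{4(r-2)}$, and integrate against $\lambda^{r-3}d\lambda$ over $(0,L)$. After an integration by parts, the last term contributes
\[
-2\eta\int_0^L\lambda^{r-2}g'(\lambda)\,d\lambda\le\frac12\int_0^L\lambda^{r-3}g(\lambda)\,d\lambda<\infty\,,
\]
and can be absorbed. Letting $L\to\infty$,
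\[
2\NN_r(u(t))+\frac12\int_0^\infty\lambda^{r-3}g(\lambda)\,d\lambda\le2\NN_r(u_0)+\int_Q\int_0^\infty\lambda^{r-3}G_{\eta\lambda}(f)^2\,d\lambda\,.
\]
We conclude by the identity $\int_0^\infty\lambda^{r-3}G_\lambda(s)^2d\lambda=\frac{2|s|^r}{r(r-1)(r-2)}$.
\end{proof}

\begin{Remark}
This section uses only that $\Omega$ is a finite measure space. Condition \eqref{H} holds for every completely accretive subdifferential, for instance for the Dirichlet $p$--Laplacian with $1<p<\infty$. Thus the solution of $u'-\Delta_pu=f\in L^2(Q)\cap L^r(Q)$ with $u(0)=0$ satisfies $\int_Q|\Delta_pu|^r\le C_r\int_Q|f|^r$, with $C_r$ independent of $p$, $N$, $\Omega$ and $T$.
\end{Remark}

\section{Existence and uniqueness}

We return to problem \eqref{P} and show that the entropy inequalities can be replaced by a much weaker requirement. The idea that a one-sided energy balance determines a gradient flow goes back to \cite{BE}.

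\begin{Definition}\label{D-en}
Let $u\in C([0,T];L^1(\Omega))$. A field $\z\in L^\infty(Q;\R^N)$ is \textbf{admissible} for $u$ if $\|\z\|_\infty\le1$ and $u'=\Div\z+f$ in $\mathcal D'(Q)$. We call $u$ an \textbf{energy solution} of \eqref{P} if $u(0)=u_0$, it has an admissible field, and for every $k>0$
\begin{equation}\label{energy}
\int_\Omega J_k(u(T))+\int_0^T\Phi(T_k(u))\,dt\le\int_\Omega J_k(u_0)+\int_Qf\,T_k(u)\,.
\end{equation}
\end{Definition}

The definition involves no pairing and no trace of $\z$. To exploit it we use time averages, as in \cite{ABCM,LS2}, but we keep the remainder in the convexity inequality, namely
\[
B_k(a,b)=J_k(a)-J_k(b)-T_k(b)(a-b)=\int_b^a(a-s)\chi_{\{|s|<k\}}\,ds\ge0\,.
\]
The integral form shows that
\begin{equation}\label{breg}
B_k(a-c,b-c)\le B_K(a,b)\qquad\text{if }K\ge k+|c|\,.
\end{equation}

\begin{Lemma}\label{L-stek}
Let $u$ be an energy solution, $\z$ any admissible field and $k>0$. Then $\Div\z^h(t)=\delta_hu(t)-f^h(t)\in L^1(\Omega)$ for $0<t<T-h$, and the function
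\[
e_{k,h}(t)=\RR\big(\z^h(t),T_k(u(t))\big)+\frac1h\int_\Omega B_k\big(u(t+h),u(t)\big)
\]
satisfies $\int_0^{T-h}e_{k,h}\,dt\to0$ as $h\to0$.
\end{Lemma}

\begin{proof}
The first assertion is the equation integrated over $(t,t+h)$. It gives
\[
0\le e_{k,h}(t)=\Phi(T_k(u(t)))+\int_\Omega\delta_h[J_k(u)](t)-\int_\Omega f^h(t)\,T_k(u(t))\,.
\]
Integrate over $(0,T-h)$. Since $t\mapsto\int_\Omega J_k(u(t))$ is continuous, the integral tends to the left hand side of \eqref{energy} minus its right hand side, which is non-positive.
\end{proof}

\begin{Theorem}\label{T-uniq}
For all $u_0\in L^1(\Omega)$ and $f\in L^1(Q)$, problem \eqref{P} has exactly one energy solution. It coincides with the entropy solution.
\end{Theorem}

\begin{proof}
Testing \eqref{approx} with $T_k(u_n)$ gives \eqref{energy}, with equality, for the approximate solutions and their data. By lower semicontinuity and Fatou's lemma, the entropy solution satisfies \eqref{energy}. Any weak$^*$ cluster point of $\{\z_n\}$ is admissible for it. This proves existence.

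Now let $u$ be any energy solution, with admissible field $\z$. Fix $n$ and $k$, and put
\[
K=k+\|u_n\|_{L^\infty(Q)}\,,\qquad\theta=T_k(u-u_n)=T_k\big(T_K(u)-u_n\big)\,.
\]
By convexity and by \eqref{breg}, respectively,
\begin{align*}
J_k\big(u(t+h)-u_n(t+h)\big)-J_k\big(u(t+h)-u_n(t)\big)&\le-h\,\theta(t+h)\,\delta_hu_n(t)\,,\\
J_k\big(u(t+h)-u_n(t)\big)-J_k\big(u(t)-u_n(t)\big)&\le h\,\theta(t)\,\delta_hu(t)\\
&\qquad+B_K\big(u(t+h),u(t)\big)\,.
\end{align*}
Lemma \ref{L-mon} and \eqref{approx} give, for almost all $t$,
\[
\int_\Omega\theta\Div\z^h\le\int_\Omega\theta\,(u_n'-f_n)+\RR(\z^h,T_K(u))\,.
\]
As $\delta_hu=\Div\z^h+f^h$, these three inequalities yield
\[
\int_\Omega\delta_h[J_k(u-u_n)](t)\le\int_\Omega\theta(t)\,(u_n'-f_n+f^h)(t)-\int_\Omega\theta(t+h)\,\delta_hu_n(t)+e_{K,h}(t)\,.
\]
Integrate over $(0,\tau)$, with $\tau<T$, and let $h\to0$. We have $\delta_hu_n\to u_n'$ and $\theta(\cdot+h)\to\theta$ in $L^2((0,\tau)\times\Omega)$, so the terms containing $u_n'$ cancel. By Lemma \ref{L-stek},
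\[
\int_\Omega J_k\big(u(\tau)-u_n(\tau)\big)\le k\|u_0-u_n^0\|_1+k\|f-f_n\|_{L^1(Q)}\,.
\]
Divide by $k$ and let $k\to0$. It follows that $u_n(\tau)\to u(\tau)$ in $L^1(\Omega)$, so $u$ is the entropy solution.
\end{proof}

\begin{Corollary}\label{C-anz}
Let $\z$ be admissible for the entropy solution $u$. Assume that, along some sequence $h\to0$, $\delta_hu(t)$ converges in $L^1(\Omega)$ for almost all $t$. Then, for almost all $t$ and all $k>0$,
\begin{equation}\label{anz}
\begin{gathered}
\Div\z(t)\in L^1(\Omega)\,,\qquad(\z(t),DT_k(u(t)))=|DT_k(u(t))|\,,\\
[\z(t),\nu]\in\sg(-T_k(u(t)))\,,
\end{gathered}
\end{equation}
with the pairing and the trace of \cite{An}. This applies, in particular, if $u'\in L^1((\tau,T)\times\Omega)$ for all $\tau>0$.
\end{Corollary}

\begin{proof}
For almost all $t$ we have $\z^h(t)\to\z(t)$ and $f^h(t)\to f(t)$ in $L^1$. Hence $\Div\z^h(t)\to\Div\z(t)$ in $L^1(\Omega)$ along the sequence. Lemma \ref{L-stek} and Fatou's lemma give $\RR(\z(t),T_k(u(t)))=0$ for almost all $t$ and all integers $k$. The other values of $k$ follow by truncation.
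\end{proof}

\section{Identification of the vector field}

We now prove \eqref{ident} for arbitrary summable data. Let $\rho_\e\ge0$ be a standard radial mollifier in $\R^N$, supported in the ball of radius $\e$, and write $v_\e=\rho_\e*v$ for the convolution in the space variable only. For the stationary problem with a summable divergence, related descriptions of $\z$ can be found in \cite{BH,CGN}. Our argument compares the solution with its translates, in the manner of Kruzhkov \cite{Kr}.

\begin{Theorem}\label{T-ident}
Let $u$ be the entropy solution with data $u_0\in L^1(\Omega)$ and $f\in L^1(Q)$, and let $\z$ be any admissible field. Then, for every $k>0$,
\begin{equation}\label{limit}
\lim_{\e\to0}\intT\Big(|DT_k(u(t))|-\z_\e(t)\cdot DT_k(u(t))\Big)\,dt=0\,.
\end{equation}
Consequently, there is a sequence $\e_j\to0$ such that, for almost all $t$ and all $k>0$,
\begin{equation}\label{point}
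\z_{\e_j}(t)\longrightarrow\frac{DT_k(u(t))}{|DT_k(u(t))|}\qquad|DT_k(u(t))|\text{-a.e.\ in }\Omega\,,
\end{equation}
and $\z_{\e_j}(t)\cdot DT_k(u(t))\to|DT_k(u(t))|$ in total variation.
\end{Theorem}

\begin{proof}
Fix $k,M>0$ and $\zeta\in C_0^\infty(\Omega)$ with $0\le\zeta\le1$, and let $\e<\operatorname{dist}(\operatorname{supp}\zeta,\partial\Omega)$. Put
\[
K=k+M\,,\qquad\theta_M(s)=|T_M(s)|/M\,,\qquad\gamma=1-\theta_M\,,\qquad\tau_\xi v=v(\cdot+\xi)\,.
\]
For $\|\y\|_\infty\le1$ and $T_k(v)\in BV(\Omega)$, define
\[
I_\e(\y,v)=\int_\Omega\zeta\,\Big(\gamma(v)_\e\,|DT_k(v)|-(\gamma(v)\y)_\e\cdot DT_k(v)\Big)\,.
\]

\smallskip
{\bf Step 1.-} We claim that, if $v\in BV(\Omega)\cap L^\infty(\Omega)$ and $\Div\y\in L^1(\Omega)$, then
\begin{equation}\label{static}
I_\e(\y,v)\le2\RR(\y,v)-\int_{\R^N}\rho_\e(\xi)\int_\Omega T_K(v-\tau_\xi v)\Div\big(\zeta(\y-\tau_\xi\y)\big)\,dx\,d\xi\,.
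\end{equation}
Assume first that $v$ is Lipschitz with compact support, and set $e=|\nabla v|-\y\cdot\nabla v$, so that $\int_\Omega e=\RR(\y,v)$. Since $\chi_{\{|v-\tau_\xi v|<K\}}\ge\gamma(\tau_\xi v)\chi_{\{|v|<k\}}$, inequality \eqref{alg} gives
\[
(\y-\tau_\xi\y)\cdot\nabla T_K(v-\tau_\xi v)\ge\gamma(\tau_\xi v)\big(|\nabla T_k(v)|-\tau_\xi\y\cdot\nabla T_k(v)\big)-e-\tau_\xi e\,.
\]
Multiplying by $\zeta(x)\rho_\e(\xi)$ and integrating, we get \eqref{static}.

In general, take a strict approximation $v_j$ of $v$. The right hand side of \eqref{static} converges. On the left, $\gamma(v_j)_\e$ and $(\gamma(v_j)\y)_\e$ converge uniformly, while $DT_k(v_j)\to DT_k(v)$ weakly$^*$ with bounded mass. Hence $I_\e(\y,v)\le\liminf_jI_\e(\y,v_j)$, and the claim follows.

\smallskip
{\bf Step 2.-} Apply \eqref{static} to $(\z_n(t),u_n(t))$. The function $d=u_n-\tau_\xi u_n$ satisfies $d'=\Div(\z_n-\tau_\xi\z_n)+f_n-\tau_\xi f_n$ near $\operatorname{supp}\zeta$. Therefore
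\begin{multline*}
-\int_QT_K(d)\Div\big(\zeta(\z_n-\tau_\xi\z_n)\big)\\
=-\Big[\int_\Omega\zeta J_K(d)\Big]_0^T+\int_QT_K(d)\Big(\zeta(f_n-\tau_\xi f_n)-\nabla\zeta\cdot(\z_n-\tau_\xi\z_n)\Big)\\
\le K\|u_n^0-\tau_\xi u_n^0\|_1+K\|f_n-\tau_\xi f_n\|_{L^1(Q)}+2\|\nabla\zeta\|_\infty\|u_n-\tau_\xi u_n\|_{L^1(Q)}\,.
\end{multline*}
The sequences $u_n^0$, $f_n$, $u_n$ converge in $L^1$. So, for $|\xi|\le\e$, the last line is bounded by a quantity $\omega_M(\e)$, independent of $n$, which tends to $0$ with $\e$.

Pass to a subsequence such that $\z_n\to\bar\z$ weakly$^*$. Then $\bar\z$ is admissible and $\gamma(u_n)\z_n\to\gamma(u)\bar\z$ weakly$^*$. Keep $\e$ fixed and let $n\to\infty$. The first term of $\int_0^TI_\e(\z_n,u_n)\,dt$ is lower semicontinuous, because $\gamma(u_n)_\e\to\gamma(u)_\e$ uniformly and $\int_0^T\Phi(T_k(u_n))\,dt$ is bounded. The second term equals $\int_QT_k(u_n)\Div\big(\zeta(\gamma(u_n)\z_n)_\e\big)$. It converges, since one factor converges in $L^1(Q)$ and the other weakly$^*$ in $L^\infty(Q)$. Thus $\int_0^TI_\e(\bar\z,u)\,dt\le\omega_M(\e)$.

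Since $\gamma+\theta_M=1$ and $|(\theta_M(u)\bar\z)_\e|\le\theta_M(u)_\e$, we deduce
\begin{equation}\label{almost}
\intT\zeta\big(|DT_k(u)|-\bar\z_\e\cdot DT_k(u)\big)\,dt\le\omega_M(\e)+2\intT\theta_M(u)_\e\,|DT_k(u)|\,dt\,.
\end{equation}

\smallskip
{\bf Step 3.-} We show that the last term is negligible. By \eqref{energy},
\[
\int_0^T\Phi(\theta_M(u))\,dt\le\int_\Omega|u_0|\,\theta_M(u_0)+\int_Q|f|\,\theta_M(u)\longrightarrow0\qquad\text{as }M\to\infty\,.
\]
Choose $M_i\uparrow\infty$ so that these quantities are summable. For almost all $t$, the function $W(t)=\sum_{i\ge1}\theta_{M_i}(u(t))$ belongs to $BV(\R^N)$. Hence $W(t)_\e$ has a finite limit $\h$-a.e., and so $|DT_k(u(t))|$-a.e.

As $\theta_M$ is non-increasing in $M$, we have $0\le\theta_{M_i}(u)_\e\le\min\{1,W_\e/i\}$. Dominated convergence for the finite measure $|DT_k(u(t))|\,dt$, applied twice, gives
\[
\lim_{i\to\infty}\limsup_{\e\to0}\intT\theta_{M_i}(u)_\e\,|DT_k(u)|\,dt=0\,.
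\]
So the left hand side of \eqref{almost}, which does not depend on $M$, tends to $0$ with $\e$.

\smallskip
{\bf Step 4.-} Let $\z$ be any admissible field. Since $\Div\z^h=\Div\bar\z^h$, the definition of the pairing and \eqref{defect} give
\[
\Big|\int_\Omega T_k(u)\,(\z^h-\bar\z^h)\cdot\nabla\zeta\Big|=\Big|\int_\Omega\zeta\,(\z^h-\bar\z^h,DT_k(u))\Big|\le\RR(\z^h,T_k(u))+\RR(\bar\z^h,T_k(u))\,.
\]
By Lemma \ref{L-stek}, $\int_QT_k(u)(\z-\bar\z)\cdot\nabla\zeta=0$. As $\Div(\z-\bar\z)=0$, it follows that
\[
\intT\zeta\,(\z-\bar\z)_\e\cdot DT_k(u)\,dt=-\int_QT_k(u)\,(\z-\bar\z)_\e\cdot\nabla\zeta\longrightarrow0\,.
\]
Hence \eqref{limit} holds with the weight $\zeta$. Removing the weight costs at most $2\intT(1-\zeta)|DT_k(u)|\,dt$, which can be made arbitrarily small. This proves \eqref{limit}.

The measure integrated in \eqref{limit} is non-negative and, by the coarea formula, non-decreasing in $k$. Choose $\e_j\to0$ so that the integral with $k=j$ is at most $2^{-j}$. Then, for almost all $t$ and all $k$, the unit vector $\sigma=DT_k(u(t))/|DT_k(u(t))|$ satisfies
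\[
\sum_j\int_\Omega\big(1-\z_{\e_j}(t)\cdot\sigma\big)\,|DT_k(u(t))|<\infty\,.
\]
The remaining assertions follow, because $|\z_\e-\sigma|^2\le2(1-\z_\e\cdot\sigma)$.
\end{proof}

\begin{Remark}
If $\Div\z(t)\in L^1(\Omega)$, an integration by parts shows that $\z_\e(t)\cdot Dv$ converges weakly$^*$ to Anzellotti's measure $(\z(t),Dv)$. So Theorem \ref{T-ident} proves \eqref{ident} for a pairing that is determined by $\z(t)$ and $u(t)$ and extends the classical one.

In \cite{LS2} the pairing depends instead on an extension of $\Div\z(t)$ to $BV(\Omega)\cap L^\infty(\Omega)$, which is not unique \cite[Remark 5.2]{LS2}. We make no claim about an arbitrary extension, but the theorem selects one. Let $\z$ be the field of \cite{LS2}, and let $\tilde\z=\lim_j\z_{\e_j}$ where the limit exists, and $\tilde\z=0$ elsewhere. This is a Borel representative of $\z$. Set $(\z(t),Dv)=\tilde\z(t)\cdot Dv$, keep the normal trace of \cite{LS2}, and define the extension by Green's formula. Then \cite[Definition 5.1]{LS2} is satisfied and, by \eqref{point}, so is the identity asked for in \cite[Remark 5.5]{LS2}.
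\end{Remark}

\section{Regularity}

We now apply Section 4 with $\Psi=\Phi$. From here on, $u$ is the entropy solution of \eqref{P}, $\z$ is any admissible field, and $\NN_r$ is given by \eqref{Nr}.

\begin{Theorem}\label{T-max}
Let $1<r<\infty$. The following are equivalent:
\begin{enumerate}
\item[(a)] $f\in L^r(Q)$, $u_0\in L^r(\Omega)$ and $\NN_r(u_0)<\infty$;
\item[(b)] $u\in W^{1,r}(0,T;L^r(\Omega))$ and $\Div\z\in L^r(Q)$.
\end{enumerate}
In this case \eqref{anz} holds and, with $C_r$ depending only on $r$,
\begin{equation}\label{max}
\sup_{0\le t\le T}\NN_r(u(t))+\int_Q|u'|^r+\int_Q|\Div\z|^r\le C_r\Big(\NN_r(u_0)+\int_Q|f|^r\Big)\,.
\end{equation}
\end{Theorem}

\begin{proof}
Assume (a). If $r\ge2$, Theorem \ref{T-abs} applies directly, with $w=-\Div\z$. If $r<2$, apply it to the solutions $v_n$ with data $(T_n(u_0),T_n(f))$. Truncating the competitors in the definition of $\Phi_\lambda$ shows that $\NN_r(T_n(u_0))\le\NN_r(u_0)$. Moreover, $v_n\to u$ in $C([0,T];L^1(\Omega))$, so $T_n(f)-v_n'\to-\Div\z$ in $\mathcal D'(Q)$. Weak compactness in $L^r(Q)$, the continuity of $\Phi_\lambda$ and Fatou's lemma give \eqref{max}, and hence (b).

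Assume (b). Then $f\in L^r(Q)$ and $u_0\in L^r(\Omega)$, and Corollary \ref{C-anz} gives \eqref{anz}. Define
\[
U(t)=\frac tT\,u(T-t)\,,\qquad\Z(t)=\z(T-t)\,,\qquad F=U'-\Div\Z\in L^r(Q)\,.
\]
Since $T_k(cs)=cT_{k/c}(s)$ for $c>0$, we have $\RR(\Z(t),T_k(U(t)))=0$ for almost all $t$ and all $k$. Testing with $T_k(U)$ shows that $U$ is an energy solution with data $(0,F)$. By Theorem \ref{T-uniq} it is the entropy solution, and \eqref{max} applied to $U$ gives $\NN_r(u_0)=\NN_r(U(T))<\infty$.
\end{proof}

\begin{Remark}
The quantity $s\,\Phi_{1/s}(a)$ is the $K$-functional of $a$ for the couple $(L^1(\Omega),BV(\Omega))$. So, for $1<r<2$, $\NN_r$ is the norm of the interpolation space $(L^1(\Omega),BV(\Omega))_{r-1,1}$, which is the fractional Sobolev space $W^{r-1,1}(\Omega)$ (see \cite[Chapter 5]{BeS}; the $K$-functionals for $BV$ and $W^{1,1}$ are equivalent, and $\Omega$ is an extension domain). In this range the exact class of initial data is thus $L^r(\Omega)\cap W^{r-1,1}(\Omega)$.
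\end{Remark}

For positive times no smoothness of $u_0$ is needed, and there is an endpoint result.

\begin{Theorem}\label{T-strong}
Let $0<\tau<T$.
\begin{enumerate}
\item[(a)] If $u_0\in L^r(\Omega)$ and $f\in L^r(Q)$ with $1<r<\infty$, then $u'$ and $\Div\z$ belong to $L^r((\tau,T)\times\Omega)$.
\item[(b)] If $|u_0|\log^+|u_0|\in L^1(\Omega)$ and $|f|\log^+|f|\in L^1(Q)$, then $u'$ and $\Div\z$ belong to $L^1((\tau,T)\times\Omega)$.
\end{enumerate}
In both cases \eqref{anz} holds, and one may take $\tau=0$ if $u_0=0$.
\end{Theorem}

\begin{proof}
Suppose first that $u_0=0$. Then (a) is contained in Theorem \ref{T-max}. For (b), let $v_n$ be the solution with data $(0,T_n(f))$ and put $w_n=T_n(f)-v_n'$. By \eqref{low}, for $L\ge1$,
\[
\int_Q|G_L(w_n)|=\int_L^\infty|\{|w_n|>\lambda\}|\,d\lambda\le4\int_Q\int_L^\infty\frac{J_\lambda(f)}{\lambda^2}\,d\lambda\,.
\]
Since $\int_1^\infty\lambda^{-2}J_\lambda(s)\,d\lambda\le|s|(1+\log^+|s|)$, the right hand side is finite and tends to $0$ as $L\to\infty$. So $\{w_n\}$ is equi-integrable, and its distributional limit $-\Div\z$ belongs to $L^1(Q)$.

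The general case reduces to this one by homogeneity. Let $m=r+1$ in case (a) and $m=2$ in case (b). Define
\[
s=\frac{t^{m+1}}{m+1}\,,\qquad U(s)=t^mu(t)\,,\qquad\Z(s)=\z(t)\,,\qquad F(s)=f(t)+\frac mt\,u(t)\,,
\]
so that $ds=t^mdt$ and $\partial_sU=\Div\Z+F$. Since $\partial\Phi(cv)=\partial\Phi(v)$ for $c>0$, the same transformation turns the approximate solutions into solutions of \eqref{GF} with zero initial datum. Their sources lie in $L^2$ and converge to $F$ in $L^1$. Hence $U$ is the entropy solution with data $(0,F)$, and it suffices to check that $F$ belongs to $L^r$ or to $L\log L$, respectively.

In case (a) this follows from $u\in C([0,T];L^r(\Omega))$ and $m\ge r$. In case (b), compare $u$ with the solution having data $(T_\lambda(u_0),T_\lambda(f))$. By \eqref{Ben} and \eqref{sup},
\[
\|G_{(1+T)\lambda}(u(t))\|_1\le\|G_\lambda(u_0)\|_1+\|G_\lambda(f)\|_{L^1(Q)}\,.
\]
Integration against $d\lambda/\lambda$ over $(1,\infty)$ shows that $\int_\Omega|u(t)|\log^+|u(t)|$ is bounded in $t$. As $ds=t^2dt$, this gives $F\in L\log L$.

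Finally, \eqref{anz} follows from Corollary \ref{C-anz}.
\end{proof}

\section{The time derivative}

When the source is only summable in time, the solution still coincides with a Sobolev function outside a small set. We obtain this from a parabolic, nonlinear version of the obstacle decomposition of \cite{OSS}, in which the obstacle is $u$ itself.

\begin{Theorem}\label{T-weak}
Let $1\le r<\infty$, $u_0\in L^r(\Omega)$ and $f\in L^1(0,T;L^r(\Omega))$. Put $\Lambda=\|u_0\|_r+\int_0^T\|f\|_r\,dt$.
\begin{enumerate}
\item[(a)] If $r=1$, then $\delta_hu$ converges in measure on $Q$, as $h\to0$, to a function $\dot u$, and
\[
|\{(t,x)\in Q:|\dot u(t,x)|>\lambda\}|\le2\Lambda/\lambda\qquad\text{for all }\lambda>0\,.
\]
\item[(b)] If $r>1$, then $\Div\z(t)\in L^r(\Omega)$ for almost all $t$, \eqref{anz} holds, and
\[
|\{t\in(0,T):\|\Div\z(t)+f(t)\|_r>\lambda\}|\le C_r\Lambda/\lambda\qquad\text{for all }\lambda>0\,.
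\]
\end{enumerate}
\end{Theorem}

\begin{proof}
For $\lambda,\e>0$, consider the Lipschitz map $P\colon L^r(\Omega)\to L^r(\Omega)$ given by
\[
P(d)=\frac\lambda\e\,T_\e(d)\quad\text{if }r=1\,,\qquad P(d)=\frac{\lambda\,d}{\max\{\e,\|d\|_r\}}\quad\text{if }r>1\,.
\]
By \eqref{Ben} and Picard iteration in $C([0,T];L^r(\Omega))$, there is a function $v_\e$ which is the entropy solution with data $(0,g_\e)$, where $g_\e=P(u-v_\e)$. (In this proof the subscript $\e$ is only an index.)

For $0<\mu\le\e/\lambda$ we have $\|d-\mu P(d)\|_r=\|d\|_r-\mu\|P(d)\|_r$. Therefore $[d,f-P(d)]_r\le\|f\|_r-\|P(d)\|_r$, and \eqref{Ben} gives
\begin{equation}\label{mass}
\int_0^T\|g_\e\|_r\,dt\le\Lambda\,.
\end{equation}

(a) Here $|g_\e|\le\lambda$, with equality where $|u-v_\e|>\e$. By \eqref{mass},
\[
|\{|u-v_\e|>\e\}|\le\Lambda/\lambda\,,\qquad\int_Qg_\e^2\le\lambda\Lambda\,.
\]
The identity $\|v_\e'\|_2^2+\Phi(v_\e)'=\langle g_\e,v_\e'\rangle$ yields $\intt|v_\e'|^2+2\Phi(v_\e(t))\le\lambda\Lambda$. So $\{v_\e\}$ is bounded in $BV(Q)$, and along a sequence $\e\to0$ it converges in $L^1(Q)$ and a.e.\ to a function $v$. By Fatou's lemma and lower semicontinuity,
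\[
|\{u\ne v\}|\le\Lambda/\lambda\,,\qquad\int_Q|v'|^2\le\lambda\Lambda\,.
\]
Thus $\delta_hu=\delta_hv$ outside a set of measure at most $2\Lambda/\lambda$, while $\delta_hv\to v'$ in $L^2(Q)$. As $\lambda$ is arbitrary, $\delta_hu$ is Cauchy in measure; let $\dot u$ be its limit.

By continuity of translations in $L^1$, the set of points of $E=\{u=v\}$ whose translate by $h$ in time lies outside $E$ has measure tending to $0$. Hence $\dot u=v'$ a.e.\ in $E$, and Chebyshev's inequality gives
\[
|\{|\dot u|>\lambda\}|\le|\{u\ne v\}|+|\{|v'|>\lambda\}|\le2\Lambda/\lambda\,.
\]

(b) Now $\|g_\e(t)\|_r\le\lambda$, with equality when $\|u(t)-v_\e(t)\|_r>\e$. By \eqref{mass}, the latter times form a set of measure at most $\Lambda/\lambda$, and $\int_Q|g_\e|^r\le\lambda^{r-1}\Lambda$. By Theorem \ref{T-max}, along a sequence $\e\to0$ the functions $v_\e$ converge weakly in $W^{1,r}(0,T;L^r(\Omega))$ to some $v$. In particular, $v_\e(t)\rightharpoonup v(t)$ for every $t$.

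If $u(t)\ne v(t)$, then $\|u(t)-v_\e(t)\|_r>\e$ for all small $\e$ in the sequence. By Fatou's lemma and \eqref{max},
\[
|\{t:u(t)\ne v(t)\}|\le\Lambda/\lambda\,,\qquad\int_0^T\|v'\|_r^r\,dt\le C_r\lambda^{r-1}\Lambda\,.
\]
The argument in (a), applied to $L^r(\Omega)$-valued functions of $t$, shows that $\delta_hu$ converges in measure on $(0,T)$ to some $\dot u$ with $|\{t:\|\dot u(t)\|_r>\lambda\}|\le(1+C_r)\Lambda/\lambda$. Along a sequence $h\to0$ the convergence holds for almost all $t$. So $\dot u(t)=\Div\z(t)+f(t)$, and Corollary \ref{C-anz} applies.
\end{proof}

\section{Optimality}

We finally show that the assumption on the source in Theorem \ref{T-strong}(b) cannot be lowered, even for Lipschitz initial data. The reason is that, near the function $x_N$, the equation linearizes to the heat operator $L=\partial_t-\Delta_{x'}$ in the variables $x'=(x_1,\dots,x_{N-1})$.

\begin{Theorem}\label{T-ex}
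Let $\Theta\colon[0,\infty)\to[0,\infty)$ be non-decreasing, with $\Theta(s)=o(s\log s)$ as $s\to\infty$. There exist a compactly supported Lipschitz function $u_0$ and a source $f$ with
\[
\sup_{0<t<T}\int_\Omega\big(|f(t)|+\Theta(|f(t)|)\big)<\infty
\]
such that, for every field $\z$ admissible for the entropy solution and almost every $t$, the distribution $\Div\z(t)$ is not a Radon measure in $\Omega$.
\end{Theorem}

\begin{proof}
We may assume that $\Theta(s)\ge s$.

\smallskip
{\bf Step 1.-} We construct smooth $U$ and $\Z$, compactly supported in $\Omega$, with $|\Z|\le1$ and $\Z\cdot\nabla U=|\nabla U|$, and such that $\nabla U=\Z=e_N$ on some open cube $K$ with $\overline K\subset\Omega$.

Take $\varphi\in C_0^\infty(\Omega)$ equal to $x_N$ on a ball $B$. The critical values of $\varphi$, which include $0$, form a compact null set by Sard's theorem. So $\varphi(B)$ contains an open interval $I$ of regular values. Choose $\alpha\in C_0^\infty(I)$ with $0\le\alpha\le1$, and a smooth non-decreasing $\beta$ with $\beta(0)=0$, such that $\alpha=1$ on $\operatorname{supp}\beta'$ and $\beta'=1$ on a subinterval. Then $U=\beta(\varphi)$ and $\Z=\alpha(\varphi)\nabla\varphi/|\nabla\varphi|$ have the required properties.

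\smallskip
{\bf Step 2.-} For every large $M$ we construct a smooth function $\psi(t,x)$, $2$-periodic in each variable and vanishing for $x$ near the boundary of $Y=(-1,1)^N$, such that for all $t$
\begin{equation}\label{block}
|L\psi|\le CM^{N+1}\,,\qquad\int_Y|L\psi(t)|\,dx\le\frac C{\log M}\,,\qquad\int_Y|\partial_t\psi(t)|\,dx\ge c\,.
\end{equation}
Here $C,c>0$ do not depend on $M$.

Let $\Gamma(t,x')$ be the fundamental solution of $L$, and let $\eta_M(t,x')=M^{N+1}\rho_1(M^2t,Mx')$. Take $\chi\in C_0^\infty((-1,1)^N)$ equal to $1$ near the origin, and put $\psi_0=\chi\,(\Gamma*\eta_M)$. Since $\Gamma$ is smooth away from the origin, $L\psi_0-\eta_M$ is bounded uniformly for large $M$.

Moreover, $-\partial_t\Gamma\ge c\,t^{-(N+1)/2}$ where $|x'|^2<t$. So, for some $t_0>0$, a bound of the same form holds for $-\partial_t\psi_0$ on $\{16M^{-2}<t<t_0,\ |x'|^2<t/4\}$. This gives $\int|\partial_t\psi_0|\,dx'dt\ge c\log M$.

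Extend $\psi_0$ periodically. Take $\chi_0\in C_0^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, extend it periodically as well, and set
\[
\psi(t,x)=\frac{\chi_0(x_N)\,\psi_0(t+2x_N,x')}{\log M}\,.
\]
The operator $L$ does not act on $x_N$, and $t+2x_N$ runs over a full period when $|x_N|\le\frac12$. Hence \eqref{block} holds.

\smallskip
{\bf Step 3.-} Let $K_j\subset K$, $j\ge1$, be disjoint closed cubes with sides parallel to the axes, and let $\psi_j$ correspond to a number $M_j$ to be chosen. Divide $K_j$ into equal cubes of side $2\e_j$, and let $x_j$ be the center of one of them. Define
\[
u=U+\frac{\e_j^2}{|K_j|}\,\psi_j\Big(\frac t{\e_j^2},\frac{x-x_j}{\e_j}\Big)\,,\qquad f=u'-\Div\frac{\nabla u}{|\nabla u|}\qquad\text{in }(0,T)\times K_j\,,
\]
and $u=U$, $f=-\Div\Z$ elsewhere.

For fixed $j$ and $M_j$, we have $\nabla u=e_N+O(\e_j)$ and $D^2u=O(1)$ in $K_j$ as $\e_j\to0$. Therefore $\Div(\nabla u/|\nabla u|)=\Delta_{x'}u+O(\e_j)$. Once $M_j$ is chosen, we fix $\e_j$ so small that, in $(0,T)\times K_j$,
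\[
|u-U|+|\nabla u-e_N|\le2^{-j}\,,\qquad|f|\le1+|K_j|^{-1}|L\psi_j|\,,
\]
where $L\psi_j$ is evaluated at the rescaled point.

If $M_j$ is large, then $|f|\le M_j^{N+2}$ there. Also, $|f|\le2|K_j|^{-1}|L\psi_j|$ wherever $|f|>2$. Put $\ell(M)=\sup\{\Theta(s)/s:2\le s\le M^{N+2}\}$, so that $\ell(M)=o(\log M)$. By \eqref{block}, for all $t$,
\begin{equation}\label{cubes}
\int_{K_j}\Theta(|f(t)|)\le\Theta(2)|K_j|+C\,\frac{\ell(M_j)}{\log M_j}\,,\qquad\int_{K_j}|u'(t)|\ge2^{-N}c\,.
\end{equation}
We choose $M_j$ so that, in addition, $\ell(M_j)\le2^{-j}\log M_j$. Then $f$ has the stated integrability, and $u_0=u(0)$ is Lipschitz with compact support.

If only the first $n$ cubes are modified, we obtain a smooth solution of \eqref{GF} for $\Psi=\Phi$, whose field is $\nabla u/|\nabla u|$ in those cubes and $\Z$ elsewhere. These solutions converge uniformly to $u$, and their sources converge to $f$ in $L^1(Q)$. So $u$ is the entropy solution.

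For any admissible $\z$ and almost all $t$, we have $\Div\z(t)=u'(t)-f(t)$ in the interior of every $K_j$. By \eqref{cubes}, $\sum_j\int_{K_j}|u'(t)-f(t)|=\infty$. Hence $\Div\z(t)$ cannot be a measure of finite mass on $\overline K$.
\end{proof}

\begin{Remark}
Theorem \ref{T-strong}(a) also fails for $r=\infty$. Indeed, consider
\[
\psi_j(t,x)=\chi_0(x_N)\,(2t+x_1^2)\sum_{i=0}^j\chi(4^it,2^ix')\,,
\]
extended periodically. Since $L(2t+x_1^2)=0$, the functions $L\psi_j$ are uniformly bounded, whereas $\partial_t\psi_j(0)=2(j+1)$. Repeating Step 3 without the factor $|K_j|^{-1}$ gives a bounded source for which $u'$ is unbounded on every time interval.

A substitute is exponential integrability. If $u_0=0$ and $\kappa=\|f\|_{L^\infty(Q)}>0$, then \eqref{high} says that $g(\lambda)=\int_QG_\lambda(\Div\z)^2$ satisfies $g\le-2\kappa g'$. Hence $g(\lambda)\le e^{-\lambda/(2\kappa)}\int_Qf^2$.
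\end{Remark}

\end{document}
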